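# Lipschitz clustering in normed spaces with constants of optimal order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X(n)$ be the space of nonempty subsets of a normed space $X$ with at most $n$ points, in the Hausdorff metric. For all $1\le k<n$ we construct a $(4n-5)$-Lipschitz retraction $X(n)\to X(k)$ whose output lies in the convex hull of the input. The best previous bounds were $O(n^2)$ in general and $O(n\log n)$ for $k=n-1$. Linear growth is optimal for a bound uniform in $k$, and the result answers two questions of Kovalev. We also show that the dependence on $k$ is additive. For infinite-dimensional Hilbert spaces, we prove that the optimal constant has order $k+\sqrt{\log n}$ for all $1\le k<n$.

## 1. Introduction

For a metric space $X$, let $X(n)=\{A\subset X:1\le |A|\le n\}$, with the Hausdorff metric $d_H$. For $1\le k<n$, let $\Lambda_{n,k}(X)$ be the infimum of the Lipschitz constants of retractions $X(n)\to X(k)$.

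Normed spaces are real and nonzero, and need not be complete. A retraction $r$ is *hull-preserving* if $r(A)\subset\operatorname{conv}A$ for all $A$. Let $s_k(A)$ be the least $s\ge0$ such that the graph on $A$ joining all pairs at distance at most $s$ has at most $k$ components.

### Previous results

Lipschitz retractions $X(n)\to X(n-1)$ were constructed for Hilbert spaces by Kovalev [5] and for Hadamard spaces by Bačák and Kovalev [3]. Akofor [1] treated general normed spaces when $k\le2$. The best bounds known to us are the following.

* For every normed space, Kovalev [7, Theorem 1.1] constructed a hull-preserving retraction $r:X(n)\to X(k)$ with
$$\operatorname{Lip}(r)\le 2+8n(n-1),\qquad d_H(r(A),A)\le(n-1)s_k(A).$$
For $k=n-1$ he obtained the constant $1+48n\log(n+1)$ [7, Theorem 1.2].

* If $X$ is an absolute $\lambda$-Lipschitz retract, then $\Lambda_{n,k}(X)\le\lambda\min\{2n-1,\,6k-5\}$, by [7] and [6] respectively. These results do not give hull preservation, and do not cover general normed spaces or infinite-dimensional Hilbert spaces.

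* Akofor and Kovalev [2, Theorem 1.3] proved that $\Lambda_{n,n-1}(X)\ge n-3$ for every normed space and every Hadamard space with more than one point. Restricting a retraction to $X(k+1)$ gives
$$\Lambda_{n,k}(X)\ge\max\{1,k-2\}.\tag{1}$$

Questions 6.5 and 6.6 of [7] ask whether $\Lambda_{n,n-1}(X)=O(n)$, and whether $\max_{k<n}\Lambda_{n,k}(X)=O(n)$, for every normed space $X$.

### New results

We answer both questions affirmatively, while keeping all the other conclusions of [7, Theorem 1.1].

**Theorem 1.** *For every normed space $X$ and all $1\le k<n$, there is a hull-preserving retraction $r:X(n)\to X(k)$ with*
$$\operatorname{Lip}(r)\le 4n-5,\qquad d_H(r(A),A)\le(n-1)s_k(A).$$
*Consequently $n-3\le\max_{k<n}\Lambda_{n,k}(X)\le4n-5$.*

The second theorem reduces the problem for general $k$ to the case $k=1$, at an additive cost. By (1), this cost has the optimal order in $k$.

**Theorem 2.** *Let $X$ be a normed space, and let $\sigma:X(n)\to X$ be an $L$-Lipschitz map with $\sigma(A)\in\operatorname{conv}A$ for all $A$. Then for every $1\le k<n$ there is a hull-preserving retraction $X(n)\to X(k)$ with Lipschitz constant at most $L+1100k$.*

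For Hilbert spaces we determine the order in both parameters.

**Theorem 3.** *For every infinite-dimensional Hilbert space $H$ and all $1\le k<n$,*
$$\tfrac17\bigl(k+\sqrt{\log n}\bigr)\le\Lambda_{n,k}(H)\le1100k+2\sqrt{\log(3n)}.$$
*The upper bound holds in every Hilbert space, with a hull-preserving retraction.*

Section 6 extends Theorem 1 to barycentric metric spaces, including Hadamard spaces.

**Sources of ideas.** The use of the single-linkage hierarchy, of minimal correspondences, and of linear interpolation of distances follows [7]. In place of the harmonic interpolation used there, we average with the tree weights of Gerstein, Sonnhammer and Chothia [4], which were introduced for protein sequences, and we cut the hierarchy at a random height. Section 5 uses the classical Steiner point and the averaging method of Lindenstrauss [8] and Przesławski–Yost [9]. The example there adapts the averaging along geodesics from the standard proof that trees have property A.

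## 2. Labelled sets

For a pseudometric $d$ on a finite set $I$ and $t\ge0$, let $G_t$ be the graph on $I$ joining $i$ and $j$ when $d(i,j)\le t$. Write $K_i(t)$ for the component of $i$ in $G_t$. For $x\in X^I$ and $D\subset I$, write $x(D)=\{x_i:i\in D\}$.

**Lemma 4.** *Let $n\ge2$ and $A,B\in X(n)$. There are a set $I$ with $|I|\le2n-2$ and $x,x'\in X^I$ such that $x(I)=A$, $x'(I)=B$, and $\|x_i-x'_i\|\le d_H(A,B)$ for all $i$.*

*Proof.* Let $I\subset A\times B$ be a minimal set of pairs at distance at most $d_H(A,B)$ that projects onto both $A$ and $B$. Let $x,x'$ be the two projections. View $I$ as the edge set of a bipartite graph on $A\sqcup B$. By minimality every edge has an endpoint of degree one, so the graph is a disjoint union of stars. If there is one star, then $|I|\le n\le2n-2$. Otherwise $|I|\le|A|+|B|-2$. ∎

All integrals and derivatives below take values in finite-dimensional subspaces.

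## 3. Proof of Theorem 1

A *configuration* is a pair $(x,d)$, where $x\in X^I$ and $d$ is a pseudometric on $I$ with $\|x_i-x_j\|\le d(i,j)$. Put $m=|I|$.

### Centers of clusters

Call a linear order of the two-element subsets of $I$ *admissible* if $d$ is nondecreasing along it. Given such an order, run Kruskal's algorithm. Start with the partition into singletons and scan the pairs in order. Whenever a pair $\{a,b\}$ joins two different blocks $P\ni a$ and $Q\ni b$, replace them by $C=P\cup Q$. Call $t=d(a,b)$ the *height* of this merge and of $C$.

The blocks that occur are called *clusters*. The sequence of merges depends only on the order. Once all pairs of length at most $t$ have been scanned, the blocks are the components of $G_t$.

We assign to each cluster a length $M(C)$ and a center $F(C)\in\operatorname{conv}x(C)$. Set $M(\{i\})=0$ and $F(\{i\})=x_i$. At a merge $C=P\cup Q$ of height $t$, put
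$$w_P=M(P)+t,\qquad w_Q=M(Q)+t,\qquad M(C)=M(P)+M(Q)+t,$$
and, if $t>0$,
$$F(C)=\frac{w_PF(P)+w_QF(Q)}{w_P+w_Q}.\tag{2}$$
If $t=0$, then $M(C)=0$ and $x$ is constant on $C$; we let $F(C)$ be that constant. Note that $w_P$ is a sum of exactly $|P|$ heights, each at most $t$, and similarly for $w_Q$.

**Lemma 5.**

(a) *If $C$ is a component of some $G_t$, then $M(C)$ and $F(C)$ do not depend on the admissible order. They are unchanged when labels at distance zero are identified.*

(b) *For every cluster $C$ and every $i\in C$, we have $\|F(C)-x_i\|\le M(C)/2$.*

(c) *At a merge $C=P\cup Q$ of height $t$,*
$$\|F(P)-F(Q)\|\le\frac{w_P+w_Q}2,\qquad\|F(C)-F(P)\|\le\frac{w_Q}2\le\frac{|Q|\,t}2.$$

*Proof.* (a) This is clear for components of $G_0$. Let $t>0$. Since $M(C)+t=w_P+w_Q$, both $M+t$ and $(M+t)F$ are additive under merges of height $t$. Their values on a component of $G_t$ are therefore the sums of their values on the components of the graph $\{d<t\}$ contained in it. Now use induction over the finitely many values of $d$.

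(b), (c) We use induction over the merges. The case $t=0$ is trivial. Otherwise, let $a\in P$ and $b\in Q$ be the pair causing the merge. By (b) for $P$ and $Q$,
$$\|F(P)-F(Q)\|\le\frac{M(P)}2+\|x_a-x_b\|+\frac{M(Q)}2\le\frac{w_P+w_Q}2.$$
Together with (2), this gives (c). For $i\in P$ we obtain
$$\|F(C)-x_i\|\le\frac{w_Q}2+\frac{M(P)}2=\frac{M(C)}2.$$
The case $i\in Q$ is symmetric. ∎

### The retraction

Let $s\ge0$ be the least number such that $G_s$ has at most $k$ components. Define
$$y_i=\int_1^\infty F\bigl(K_i(us)\bigr)\,\frac{2\,du}{(1+u)^2}.\tag{3}$$
The measure in (3) has mass one, so $y_i\in\operatorname{conv}x(I)$. The point $y_i$ depends on $i$ only through $K_i(s)$, so there are at most $k$ distinct points $y_i$. If $s=0$, then $y_i=x_i$.

Suppose $s>0$, and fix an admissible order. Let $\{i\}=C_0\subset C_1\subset\dots\subset C_q=I$ be the clusters containing $i$. For $1\le j\le q$, let $t_j$ be the height of $C_j$, and put
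$$m_j=|C_j\setminus C_{j-1}|,\qquad W_j=\min\Bigl\{1,\frac{2s}{s+t_j}\Bigr\}.$$
Then $\sum_jm_j=m-1$, and $W_j$ is the measure of $\{u\ge1:us\ge t_j\}$ in (3). Setting $W_0=1$ and $W_{q+1}=0$, we get
$$y_i=x_i+\sum_{j=1}^qW_j\bigl(F(C_j)-F(C_{j-1})\bigr)=\sum_{j=0}^q(W_j-W_{j+1})F(C_j).\tag{4}$$
Lemma 5(c) gives $\|F(C_j)-F(C_{j-1})\|\le m_jt_j/2$. Since $W_jt_j\le2s$, it follows that
$$\|y_i-x_i\|\le(m-1)s.\tag{5}$$

**Lemma 6.** *Let $(x,d)$ and $(x',d')$ be configurations on $I$ with $\|x_j-x'_j\|\le\varepsilon$ and $|d(j,l)-d'(j,l)|\le2\varepsilon$ for all $j,l$. Then $\|y_i-y'_i\|\le(2m-1)\varepsilon$ for all $i$.*

*Proof.* If $m\le k$, then $y=x$ and $y'=x'$. So assume $m>k$. For $\tau\in[0,1]$, the pair
$$\bigl((1-\tau)x+\tau x',\ (1-\tau)d+\tau d'\bigr)$$
is a configuration. Regard all the quantities above as functions of $\tau$, and denote derivatives by dots. Points move at speed at most $\varepsilon$, and distances change at rate at most $2\varepsilon$.

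Divide $[0,1]$ into finitely many closed intervals such that, in the interior of each, every distance and every difference of two distances has constant sign (possibly zero). Fix one such interval $J$. A single order is admissible throughout $J$, and by Lemma 5(a) we may use it to compute $y_i$. The clusters are then fixed, and their heights are affine in $\tau$ with slopes in $[-2\varepsilon,2\varepsilon]$. The same holds for $s$, which is the height of the $(m-k)$th merge.

The functions $F(C)$ and $y_i$ are smooth in the interior of $J$. They are also continuous at its endpoints. For $F(C)$, this follows from Lemma 5(b) if the height of $C$ vanishes at the endpoint, and inductively from (2) otherwise. For $y_i$, it follows from (5) if $s$ vanishes at the endpoint, and from (4) otherwise. It therefore suffices to prove $\|\dot y_i\|\le(2m-1)\varepsilon$ in the interior of $J$.

We first show by induction that
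$$\|\dot F(C)\|\le|C|\,\varepsilon.\tag{6}$$
This is clear for singletons and for clusters of height zero. Otherwise write (2) as $F(C)=\alpha F(P)+\beta F(Q)$, where $\alpha=w_P/(w_P+w_Q)$ and $\beta=1-\alpha$. Since $|\dot w_P|\le2\varepsilon|P|$ and $|\dot w_Q|\le2\varepsilon|Q|$,
$$|\dot\alpha|=\frac{|\beta\dot w_P-\alpha\dot w_Q|}{w_P+w_Q}\le\frac{2\varepsilon\,(\beta|P|+\alpha|Q|)}{w_P+w_Q}.$$
By Lemma 5(c) and the induction hypothesis,
$$
\begin{aligned}
\|\dot F(C)\|&\le\alpha\|\dot F(P)\|+\beta\|\dot F(Q)\|+|\dot\alpha|\,\|F(P)-F(Q)\|\\
&\le\varepsilon(\alpha|P|+\beta|Q|)+\varepsilon(\beta|P|+\alpha|Q|)=|C|\,\varepsilon.
\end{aligned}
$$
This proves (6).

If $s\equiv0$ on $J$, then $y_i=x_i$ and we are done. Otherwise we differentiate (4). The coefficients $W_j-W_{j+1}$ are nonnegative, so (6) and Lemma 5(c) give
$$
\begin{aligned}
\|\dot y_i\|&\le\varepsilon\sum_{j=0}^q(W_j-W_{j+1})|C_j|+\sum_{j=1}^q|\dot W_j|\,\frac{m_jt_j}2\\
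&=\varepsilon+\sum_{j=1}^qm_j\Bigl(\varepsilon W_j+\frac{t_j}2|\dot W_j|\Bigr).
\end{aligned}
$$
If $t_j\le s$ on $J$, then $W_j\equiv1$ and the last bracket equals $\varepsilon$. Otherwise $W_j=2s/(s+t_j)$ in the interior of $J$, and
$$|\dot W_j|=\frac{2|t_j\dot s-s\dot t_j|}{(s+t_j)^2}\le\frac{4\varepsilon}{s+t_j}.$$
The bracket is then at most $\varepsilon(2s+2t_j)/(s+t_j)=2\varepsilon$. Hence $\|\dot y_i\|\le\varepsilon+2(m-1)\varepsilon$. ∎

*Proof of Theorem 1.* Given $A\in X(n)$, choose any finite labelling $x\in X^I$ with $x(I)=A$. Put $d(i,j)=\|x_i-x_j\|$, so that $s=s_k(A)$, and define $r(A)=y(I)$. By Lemma 5(a), this set does not depend on the labelling, even when points are repeated.

We have seen that $r(A)$ has at most $k$ points and lies in $\operatorname{conv}A$. If $|A|\le k$, then $s=0$ and $r(A)=A$. The displacement bound is (5) for a labelling without repetitions. Finally, Lemmas 4 and 6 give
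$$\operatorname{Lip}(r)\le2(2n-2)-1=4n-5.\qquad∎$$

## 4. Proof of Theorem 2

We replace each point by an average of values $\sigma(D)$, where $D$ ranges over nearby single-linkage components, weighted by their lifetimes. The main step is to show that the total weight is always large (Lemma 8).

Note that $L\ge1$, since $\sigma(\{a\})=a$. We use the following estimate twice.

**Lemma 7.** *Let $\pi,\pi'$ be probability measures whose common part $\pi\wedge\pi'$ has mass $1-\eta$. Let $f,f'$ be vector-valued functions, and let $z,z'\in X$ satisfy $\|z-z'\|\le\delta$. Suppose that $\|f-z\|\le R$ holds $\pi$-a.e., that $\|f'-z'\|\le R$ holds $\pi'$-a.e., and that $\|f-f'\|\le\delta$ holds $(\pi\wedge\pi')$-a.e. Then*
$$\Bigl\|\int f\,d\pi-\int f'\,d\pi'\Bigr\|\le\delta+2R\eta.$$

*Proof.* The common part contributes at most $(1-\eta)\delta$. The two remaining integrals lie within $\eta R$ of $\eta z$ and $\eta z'$ respectively, so they differ by at most $\eta(2R+\delta)$. ∎

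In this section $x\in X^I$ takes at most $n$ values, and $d(i,j)=\|x_i-x_j\|$. Let $\rho$ be the least number such that $I$ can be partitioned into at most $k$ parts of diameter at most $\rho$. Thus $\rho=0$ exactly when $|x(I)|\le k$.

### The construction at a fixed scale

Fix $s>0$ with $s\ge\rho$; here $s$ is a free parameter. Each part of an optimal partition lies in one component of $G_s$. A component made of $p$ parts has diameter at most $(2p-1)s$. Hence $G_s$ has at most $k$ components $E$, and
$$\sum_E(\operatorname{diam}E+s)\le2ks.\tag{7}$$

Fix $i\in I$. Let $v(j)$ be the least $t\ge0$ with $j\in K_i(s+t)$. Put $\theta=16ks$ and
$$T=\min_{j,l\in I}\max\{v(j),\,v(l),\,\theta-d(j,l)\}.$$
Taking $j=l=i$ shows that $T\le\theta$. Also $T>0$, because $v(j)=v(l)=0$ implies $d(j,l)\le2ks<\theta$ by (7). Define a cutoff function $\varphi:I\to[0,1]$ by
$$\varphi(l)=\max_{j\in I}\Bigl(1-\min\Bigl\{\frac{v(j)}T,1\Bigr\}-\frac{d(j,l)}\theta\Bigr)^+.$$

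For nonempty $D\subset I$, let $\lambda_D$ be the length of the set of $t\in[s,s+T]$ for which $D$ is a component of $G_t$. Explicitly,
$$\lambda_D=\bigl(\min\{e_D,s+T\}-\max\{b_D,s\}\bigr)^+.\tag{8}$$
Here $b_D$ is the least $t\ge0$ for which $G_t$ induces a connected graph on $D$, and $e_D$ is the distance from $D$ to $I\setminus D$, with $e_I=\infty$. Finally, set
$$\omega_D=\lambda_D\min_{l\in D}\varphi(l),\qquad Z=\sum_D\omega_D,\qquad Y_i(s)=\frac1Z\sum_D\omega_D\,\sigma(x(D)).$$

**Lemma 8.** *We have $Z\ge\frac52ks$. If $\omega_D>0$, then $\|\sigma(x(D))-x_i\|\le32ks$.*

*Proof.* Suppose $\varphi(l)>0$. Then some $j$ satisfies $v(j)<T$ and $d(j,l)<\theta$. Since $v(i)=0$, the definition of $T$ applied to the pair $(i,j)$ forces $\theta-d(i,j)\ge T>0$. Hence $d(i,l)<2\theta=32ks$. The second assertion follows, because $\sigma(x(D))\in\operatorname{conv}x(D)$.

For the first assertion, let $S=\{l:d(i,l)\le6ks\}$. Taking $j=i$ in the definition of $\varphi$ shows that $\varphi\ge5/8$ on $S$. Let $N(t)$ be the number of components of $G_t$ contained in $S$. It suffices to prove
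$$\sum_{D\subset S}\lambda_D=\int_s^{s+T}N(t)\,dt\ge4ks.\tag{9}$$

*Case 1: $K_i(s+T)\subset S$.* Then $N\ge1$ on $[s,s+T]$. A pair $j,l$ attaining the minimum that defines $T$ lies in $K_i(s+T)$, so $d(j,l)\le12ks$. Therefore $T\ge\theta-12ks=4ks$, which gives (9).

*Case 2: $K_i(s+T)\not\subset S$.* Let $\widehat G_t$ be obtained from $G_t$ by adding all edges between points of $I\setminus S$. It has $N(t)+1$ components.

Start from $\widehat G_s$ and scan the pairs with length in $(s,s+T]$ in nondecreasing order of length. Add a pair as an edge only if it joins two different current components. Let $\mathcal E$ be the set of added edges, and write $|e|$ for the length of $e$. For $t\in[s,s+T]$, exactly $N(t)-N(s+T)$ edges of $\mathcal E$ are longer than $t$. Hence
$$\sum_{e\in\mathcal E}(|e|-s)\le\int_s^{s+T}N(t)\,dt.$$

In $\widehat G_s\cup\mathcal E$ there is a path from $i$ to $I\setminus S$. Up to its first point outside $S$, it uses only edges of $G_s\cup\mathcal E$. Contract the components of $G_s$ and pass to a simple path. We obtain distinct components $E_0,\dots,E_q$ of $G_s$, with $i\in E_0$ and $E_q\not\subset S$, consecutively joined by distinct edges $e_1,\dots,e_q\in\mathcal E$. By the triangle inequality and (7),
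$$6ks<\sum_{j=0}^q(\operatorname{diam}E_j+s)+\sum_{j=1}^q(|e_j|-s)\le2ks+\int_s^{s+T}N(t)\,dt.$$
This proves (9). ∎

Thus $Y_i(s)$ is well defined, lies in $\operatorname{conv}x(I)$, and satisfies
$$\|Y_i(s)-x_i\|\le32ks.\tag{10}$$
It depends on $i$ only through $K_i(s)$, and it is unchanged when repeated points are identified. It is continuous in $s$, since $v$, $T$, $\varphi$ and $\lambda_D$ are.

Now let $x'\in X^I$ also take at most $n$ values, with $\|x_j-x'_j\|\le\varepsilon$ for all $j$. Primes denote the quantities defined from $x'$.

**Lemma 9.** *If $s>0$ and $s\ge\max\{\rho,\rho'\}$, then $\|Y_i(s)-Y'_i(s)\|\le(L+564k)\varepsilon$.*

*Proof.* Distances change by at most $2\varepsilon$, so $G_t\subset G'_{t+2\varepsilon}$ and $G'_t\subset G_{t+2\varepsilon}$. Consequently $v(j)$, $b_D$, $e_D$ (for $D\ne I$) and $T$ each change by at most $2\varepsilon$. By (8), $|\lambda_D-\lambda'_D|\le4\varepsilon$.

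As $t$ ranges over $[s,\infty)$, at most $2k-1$ different sets occur as components of $G_t$, because they all arise by merging at most $k$ initial components. The same holds for $G'_t$. Therefore
$$\sum_D|\lambda_D-\lambda'_D|\le16k\varepsilon.$$

By symmetry we may assume $T\ge T'$. For every $a\ge0$,
$$0\le\min\{a/T',1\}-\min\{a/T,1\}\le1-T'/T\le2\varepsilon/T.$$
It follows that
$$|\varphi(l)-\varphi'(l)|\le\frac{2\varepsilon}T+\frac{2\varepsilon}T+\frac{2\varepsilon}\theta\le\frac{6\varepsilon}T.$$
Each $G_t$ with $t\ge s$ has at most $k$ components, so $\sum_D\lambda_D\le kT$. Hence
$$\sum_D|\omega_D-\omega'_D|\le\sum_D|\lambda_D-\lambda'_D|+\frac{6\varepsilon}T\sum_D\lambda_D\le22k\varepsilon.$$

The common part of the probability vectors $\omega/Z$ and $\omega'/Z'$ dominates $\min\{\omega,\omega'\}/\max\{Z,Z'\}$. Its mass is therefore $1-\eta$, where
$$\eta\le\frac{\sum_D|\omega_D-\omega'_D|}{\max\{Z,Z'\}}\le\frac{44\varepsilon}{5s}$$
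by Lemma 8. For every $D$ we have $\|\sigma(x(D))-\sigma(x'(D))\|\le L\varepsilon$. Apply Lemma 7 with $z=x_i$, $z'=x'_i$, $\delta=L\varepsilon$ and $R=32ks$. Since $2R\eta\le564k\varepsilon$, the lemma follows. ∎

### Averaging over the scale

Put $y_i=x_i$ if $\rho=0$, and otherwise put
$$y_i=\frac1\rho\int_\rho^{2\rho}Y_i(s)\,ds.$$
Define $r(x(I))=y(I)$. This set does not depend on the labelling, and it lies in $\operatorname{conv}x(I)$. The point $y_i$ depends on $i$ only through $K_i(\rho)$, so $|y(I)|\le k$. Thus $r$ is a hull-preserving retraction $X(n)\to X(k)$.

Given $A,B\in X(n)$, take $x,x'$ from Lemma 4 and let $\varepsilon=d_H(A,B)$. We may assume $\rho\ge\rho'$, and we have $\rho-\rho'\le2\varepsilon$.

If $\rho'=0$, then (10) gives $\|y_i-y'_i\|\le64k\rho+\varepsilon\le(1+128k)\varepsilon$.

If $\rho'>0$, the uniform probability measures on $[\rho,2\rho]$ and $[\rho',2\rho']$ have common mass
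$$\frac{(2\rho'-\rho)^+}\rho\ge1-\frac{4\varepsilon}\rho.$$
By Lemma 9 and (10), we may apply Lemma 7 with $\delta=(L+564k)\varepsilon$ and $R=64k\rho$. It gives
$$\|y_i-y'_i\|\le(L+564k+512k)\varepsilon\le(L+1100k)\varepsilon.$$
This proves Theorem 2. ∎

## 5. Proof of Theorem 3

### The upper bound

Let $A$ be a nonempty finite subset of a Hilbert space. Let $g$ be a standard Gaussian vector in a finite-dimensional subspace containing $A$, and put $h_A(g)=\max_{a\in A}\langle a,g\rangle$. The Steiner point of $A$ is
$$\sigma(A)=\mathbb E\,\nabla h_A(g)=\mathbb E\,[h_A(g)\,g],$$
where the second equality is Gaussian integration by parts. Almost surely, $\nabla h_A(g)$ is the unique point of $A$ attaining the maximum. Hence $\sigma(A)$ lies in $\operatorname{conv}A$ and does not depend on the subspace.

Let $A\ne B$ have at most $n$ points, and put $\varepsilon=d_H(A,B)$. Take $x,x'$ from Lemma 4 and work in a subspace containing both sets. The variables $\xi_i=\langle x_i-x'_i,g\rangle/\varepsilon$ are centered Gaussian with variance at most one, and $|h_A(g)-h_B(g)|\le\varepsilon\max_i|\xi_i|$. By Jensen's inequality,
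$$\exp\Bigl(\tfrac14\,\mathbb E\max_i\xi_i^2\Bigr)\le\sum_i\mathbb E\,e^{\xi_i^2/4}\le\sqrt2\,|I|\le3n.$$
Pairing with unit vectors and using the Cauchy–Schwarz inequality, we get
$$\|\sigma(A)-\sigma(B)\|\le\bigl(\mathbb E\,|h_A(g)-h_B(g)|^2\bigr)^{1/2}\le2\sqrt{\log(3n)}\;\varepsilon.$$
Theorem 2 now gives the upper bound.

### The lower bound

Let $H$ be infinite-dimensional, let $r:H(n)\to H(k)$ be an $L$-Lipschitz retraction, and put $N=n-k+1$.

**Lemma 10.** *For every nonzero finite-dimensional subspace $V\subset H$, there is an $L$-Lipschitz map $\sigma:V(N)\to V$ that commutes with all isometries of $V$.*

*Proof.* Composing with the orthogonal projection, we may regard $r$ as a retraction $V(n)\to V(k)$. Fix a unit vector $e\in V$. For $R>0$, let $P_R=\{5LRj\,e:1\le j\le k-1\}$.

If $A\in V(N)$ lies in the closed ball of radius $R$ about $0$, then
$$d_H\bigl(r(A\cup P_R),\{0\}\cup P_R\bigr)\le LR.$$
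The $k$ closed balls of radius $LR$ about the points of $\{0\}\cup P_R$ are at mutual distance at least $3LR$. So each contains exactly one point of $r(A\cup P_R)$. Let $\sigma_R(A)$ be the point in the ball about $0$.

Then $\sigma_R(\{a\})=a$. For two such sets $A,B$ we have $L\,d_H(A,B)\le2LR<3LR$, and therefore $\|\sigma_R(A)-\sigma_R(B)\|\le L\,d_H(A,B)$. By the Arzelà–Ascoli theorem, a subsequential limit as $R\to\infty$ is an $L$-Lipschitz map $\sigma^0:V(N)\to V$ with $\sigma^0(\{a\})=a$.

For fixed $A$, the function $z\mapsto\sigma^0(A+z)-z$ is bounded, since its values lie within $L\operatorname{diam}A$ of any point of $A$. Average it over the ball $\|z\|\le R$, and again take a subsequential limit as $R\to\infty$. This gives an $L$-Lipschitz map $\sigma^1$ that commutes with translations. Finally, set
$$\sigma(A)=\int_{O(V)}U^{-1}\sigma^1(UA)\,dU,$$
where $dU$ is the Haar probability measure. ∎

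Suppose the isometries of $V$ preserving a set $A\in V(N)$ act transitively on $A$. Then $\sigma(A)$ is the centroid of $A$. Indeed, reflection through the affine hull of $A$ shows that $\sigma(A)$ is an affine combination of the points of $A$. Averaging this combination over the permutations of $A$ induced by isometries makes all its coefficients equal.

**Lemma 11.** *For every integer $h\ge1$, there are two subsets of a finite-dimensional Euclidean space, each with at most $3\cdot2^{h-1}$ points and a transitive symmetry group, whose Hausdorff distance is at most $h^{-1/2}$ and whose centroids are at distance at least $1/3$.*

*Proof.* Let $o,o'$ be adjacent vertices of the $3$-regular tree. Consider the subtree of vertices within distance $h$ of $\{o,o'\}$, and let $E$ be its edge set. For a vertex $v$, let $b(v)\in\mathbb R^E$ be the indicator vector of the path from $o$ to $v$. Then $\|b(v)-b(w)\|^2$ is the tree distance from $v$ to $w$.

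For a simple path $\gamma=(\gamma_0,\dots,\gamma_h)$, put
$$p(\gamma)=\frac1h\sum_{j=1}^hb(\gamma_j).$$
For $v\in\{o,o'\}$, let $A_v=\{p(\gamma):\gamma_0=v\}$. There are $3\cdot2^{h-1}$ such paths for each $v$.

An automorphism of the tree ball of radius $h$ about $v$ induces an isometry of the image of that ball under $b$. This isometry extends to an affine isometry of $\mathbb R^E$. The automorphisms act transitively on the paths starting at $v$. Hence $A_v$ has a transitive symmetry group, and its centroid is the average of $p(\gamma)$ over these paths.

Consider the coordinate of $p(\gamma)$ at the edge $oo'$. For $\gamma_0=o$, it equals $1$ if $\gamma_1=o'$ and $0$ otherwise. For $\gamma_0=o'$, it equals $0$ if $\gamma_1=o$ and $1$ otherwise. So this coordinate of the two centroids is $1/3$ and $2/3$ respectively.

It remains to bound the Hausdorff distance. Let $\gamma_0=o$. If $\gamma_1=o'$, extend $\gamma$ by one step and put $\gamma'=(\gamma_1,\dots,\gamma_{h+1})$. Otherwise put $\gamma'=(o',\gamma_0,\dots,\gamma_{h-1})$. In both cases $p(\gamma')\in A_{o'}$, and $p(\gamma)-p(\gamma')=(b(v)-b(w))/h$ for two vertices $v,w$ at distance $h$. This vector has norm $h^{-1/2}$. The same argument applies with $o$ and $o'$ interchanged. ∎

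Let $h\ge0$ be the integer with $3\cdot2^{h-1}\le N<3\cdot2^h$. Lemmas 10 and 11 give $L\ge\sqrt h/3$, which is trivial when $h=0$. By (1), $L\ge1$ and $k\le3L$. Since $n\le Nk$,
$$\log n\le h\log2+\log3+\log(3L)\le(9\log2+2\log3+1)L^2\le16L^2.$$
Thus $k+\sqrt{\log n}\le7L$. This proves Theorem 3. ∎

## 6. Barycentric spaces

A *$K$-Lipschitz barycenter* on a metric space $M$ is a map $\beta$ from the finitely supported probability measures on $M$ to $M$ that is $K$-Lipschitz for the Wasserstein distance $W_1$ and satisfies $\beta(\delta_x)=x$. The transfer argument of [7, Section 5] applies to our retraction without change.

**Corollary 12.** *If $M$ has a $K$-Lipschitz barycenter, then $\Lambda_{n,k}(M)\le K(4n-5)$ for all $1\le k<n$. In particular, every Hadamard space $M$ with more than one point satisfies*
$$n-3\le\Lambda_{n,n-1}(M)\le\max_{k<n}\Lambda_{n,k}(M)\le4n-5.$$

*Proof.* By Kantorovich–Rubinstein duality, the finitely supported probability measures with the metric $W_1$ are affinely isometric to a convex subset of a normed space [7, Lemma 5.2]. The retraction $r$ of Theorem 1 is hull-preserving, so it maps subsets of this convex set to subsets of it. Since $W_1(\delta_a,\delta_b)=d(a,b)$, the map
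$$A\mapsto\beta\bigl(r(\{\delta_a:a\in A\})\bigr)$$
is a $K(4n-5)$-Lipschitz retraction $M(n)\to M(k)$.

Every complete metric space with a conical geodesic bicombing, and in particular every Hadamard space, has a $1$-Lipschitz barycenter; see Basso's theorem as stated in [7, Section 5]. The lower bound is [2, Theorem 1.3]. ∎

We do not determine the growth of $\sup_X\Lambda_{n,k}(X)$, taken over all normed spaces, when $k$ is much smaller than $n$. By Theorem 2, any sublinear bound for hull-preserving retractions with $k=1$ would extend to all $k$ at an additive cost $O(k)$.
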